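\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{Bias and Super-efficiency in Isotonic Regression:\\ A Short Proof by Skorokhod Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee, Durot and Sen showed that averaging isotonic estimates over subsamples improves the rate of convergence at a fixed regression function and inflates the maximal risk. We give short, self-contained proofs of the theorems behind both statements. The bias bounds need no Hungarian-type strong approximation. Skorokhod's embedding is enough, because the error of its random clock can be placed in the smooth drift of the criterion function. One argument covers the estimator and its inverse, with random design and an error variance that may vanish at the boundary, and it gives stronger bounds than the original ones. Super-efficiency follows from a two-point Cauchy--Schwarz inequality, for all sample sizes and without any limit theorem.
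\end{abstract}

\section{Introduction}

Consider i.i.d.\ observations from the model $Y=\mu(X)+\eps$, where $X\in[0,1]$, $\E(\eps|X)=0$ and $\mu$ is decreasing. The isotonic least squares estimator (LSE) $\hat\mu_n$ and its inverse converge pointwise at the rate $n^{1/3}$. Their limits are multiples of Chernoff's random variable
\[
\Z=\operatorname*{argmax}_{u\in\R}\{W(u)-u^2\},
\]
where $W$ is a two-sided standard Brownian motion. This maximizer is almost surely unique \cite[Lemma 2.6]{KP}, and its law is symmetric by time reversal.

In divide and conquer, $N=mn$ observations are split into $m$ groups of size $n$, and the $m$ resulting estimates are averaged. Averaging divides the variance by $m$ and leaves the bias unchanged. Banerjee, Durot and Sen \cite{BDS} proved that the bias is of smaller order than $n^{-1/3}$ at a fixed smooth $\mu$, but not uniformly in a neighborhood of $\mu$. The pooled estimator is therefore super-efficient. We reprove both halves of this result at full strength, using none of the lemmas of \cite{BDS}. Theorem numbers refer to the first arXiv version of that paper. Our contributions are as follows.

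\begin{enumerate}
\item \emph{Bias.} Theorems 4.3 and 4.4 of \cite{BDS} give a bias $o(n^{-1/2})$ for the inverse when $\mu'$ is H\"older of order $s>3/4$, and $O(n^{-7/15+\zeta})$ for the LSE when $s=1$. Their proofs pass to the quantile scale, apply two strong approximation theorems, recenter at a random point, and compare a chain of argmax variables. We replace all of this by one Skorokhod embedding and one application of the strong Markov property. We obtain $o(n^{-1/2})$ for both estimators whenever $s>1/2$, and $O(n^{-2/3+\zeta})$ in the interior when $s=1$.

\item \emph{Moments.} Both bounds in Theorem 4.1 of \cite{BDS} are read off from a single pathwise inequality.

\item \emph{Super-efficiency.} Theorem 6.1 of \cite{BDS} rests there on limit theory under local alternatives and on a stochastic ordering theorem for the minimizer of drifted Brownian motion. We derive it from the second moment bound alone.
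\end{enumerate}

The idea behind the first item is this. About $k=n^{2/3}$ observations determine the estimator. If Skorokhod's embedding is used to compare their partial sums with Brownian motion at equal times, the relative error is $k^{-1/4}=n^{-1/6}$, which is just too large. But the partial sums are \emph{exactly} Brownian motion read on a random clock $\tau$, and the relative error of that clock is only about $k^{-1/2}$. So we approximate the criterion $W(\tau(u))-u^2$ by $W(\tau(u))-\tau(u)^2$. The clock error then enters through the parabola, and never through the rough Brownian path.

The closest later results are those of Dai, Song, Barber and Raskutti \cite{DSBR} and Han and Kato \cite{HK}. The bias exponent $(1+s)/3$ is due to \cite{DSBR}, who treat the direct estimator with fixed design and variances bounded away from zero. They use Sakhanenko's strong approximation and an estimate for the breakpoints of the LSE, and they also prove matching lower bounds. Han and Kato obtain Berry--Esseen bounds for the direct estimator with i.i.d.\ errors. We share their plan of localization followed by anti-concentration, but a few lines replace the blocking argument behind their anti-concentration inequality. Near-maximizers of drifted Brownian motion were used for isotonic regression by Durot \cite{D02}, and Ota \cite{Ota} studies them for general Gaussian processes. That Skorokhod's embedding can give nearly optimal rates for suitable functionals was shown by Sawyer \cite{Saw}; see also Fraser \cite{Fra}. Pooling of other cube-root estimators is studied in \cite{SLS}. Finally, the inequality behind the third item is that of Hammersley, Chapman and Robbins \cite{CR}, and its use for bias and super-efficiency is well established \cite{Low,BL,DSH}.

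Section \ref{sec:iso} states the moment and bias bounds. Section \ref{sec:pool} applies them to the pooled estimator, Section \ref{sec:super} treats super-efficiency, and Section \ref{sec:concl} concludes. All proofs are in Section \ref{sec:proofs}.

\section{Isotonic regression: moments and bias}\label{sec:iso}

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)$, and put $v^2(x)=\E(\eps^2|X=x)$. We use the following assumptions, in which the $A_j$ are positive constants.
\begin{description}
\item[(A1)] $\mu$ is differentiable with $-A_2\le\mu'\le-A_1$, and $X$ has a density $f$ with $A_3\le f\le A_4$ on $[0,1]$.
\item[(A2)] For every $q\ge1$ there is a finite $K_q$ such that $\E(|\eps|^q|X)\le K_q$ almost surely.
\item[(A3)] $f$ and $v^2$ are Lipschitz, $\mu'$ is H\"older of order $s\in(0,1]$, and $v^2(t)\ge A_5\min(t,1-t)$ for all $t\in[0,1]$.
\end{description}
The sub-Gaussian condition of \cite{BDS} implies (A2), because $|x|^q\le C_q(e^x+e^{-x})$. The hypotheses of their bias theorems imply (A1)--(A3). Below, $C$ and $c$ are positive constants that may change from line to line. They depend only on the constants in the assumptions in force and on the exponents $p,q,\zeta$. We write $\|\cdot\|_p$ for the $L_p$-norm.

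\subsection{The LSE and its inverse}

Let $X_{(1)}<\dots<X_{(n)}$ be the ordered design points. The value $\hat\mu_n(X_{(i)})$ is the left slope at $i$ of the least concave majorant of the partial sums of the correspondingly ordered responses \cite[Chapter 1]{RWD}. We extend $\hat\mu_n$ to a left-continuous step function that is constant on $[0,X_{(1)}]$ and on $(X_{(n-1)},1]$. For $g=\mu$ or $g=\hat\mu_n$, set $g^{-1}(a)=\sup\{t\in[0,1]:g(t)\ge a\}$, with $\sup\emptyset=0$.

The majorant minus a line of slope $a$ is largest where its slopes cross $a$. Hence, almost surely, for all $a\in\R$,
\begin{equation}\label{eq:argmax}
\hat\mu_n^{-1}(a)\ \text{ maximizes }\ S_a(u):=\sum_{i=1}^n(Y_i-a)\one\{X_i\le u\}\ \text{ over }u\in[0,1].
\end{equation}
We also have the usual switch relation
\begin{equation}\label{eq:switch}
\hat\mu_n(t)\ge a\iff\hat\mu_n^{-1}(a)\ge t,\qquad t\in(0,1].
\end{equation}
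Apart from $\min_iY_i\le\hat\mu_n\le\max_iY_i$, these are the only properties of the LSE that we use.

\subsection{Moment and bias bounds for the two estimators}

\begin{theorem}\label{th:mom}
Assume (A1) and (A2). For every $p\ge1$ and $n\ge1$,
\begin{enumerate}
\item $\|\hat\mu_n^{-1}(a)-\mu^{-1}(a)\|_p\le Cn^{-1/3}$ for all $a\in\R$;
\item $\|\hat\mu_n(t)-\mu(t)\|_p\le Cn^{-1/3}$ for all $t\in[n^{-1/3},1-n^{-1/3}]$.
\end{enumerate}
\end{theorem}

We control the bias through the Wasserstein distance to Chernoff's law. For $t\in J_n:=[n^{-1/6},1-n^{-1/6}]$, put
\[
r_n(t)=\left(\frac{4v^2(t)}{n\mu'(t)^2f(t)}\right)^{1/3},\qquad
\delta_n(t)=n^{-s/3}+n^{-1/3}v(t)^{-7/3}.
\]

\begin{theorem}\label{th:wass}
Assume (A1)--(A3), and let $V_n$ be either of the variables
\[
\frac{\hat\mu_n^{-1}(\mu(t))-t}{r_n(t)},\qquad \frac{\hat\mu_n(t)-\mu(t)}{|\mu'(t)|\,r_n(t)}.
\]
For every $\zeta>0$, uniformly in $t\in J_n$,
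\[
\int_\R\big|\P(V_n\ge x)-\P(\Z\ge x)\big|\,dx=O\big(n^\zeta\delta_n(t)\big).
\]
\end{theorem}

\begin{theorem}\label{th:bias}
Assume (A1)--(A3), and let $b_n(t)=|\E\hat\mu_n^{-1}(\mu(t))-t|+|\E\hat\mu_n(t)-\mu(t)|$.
\begin{enumerate}
\item If $s>1/2$, then $b_n(t)=o(n^{-1/2})$ uniformly in $t\in J_n$.
\item For every $\zeta>0$, $b_n(t)=O(n^{-(1+s)/3+\zeta})$ uniformly on compact subsets of $(0,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $a\in[\mu(1)+Kn^{-1/6}\log n,\ \mu(0)-Kn^{-1/6}\log n]$, then $\mu^{-1}(a)\in J_n$ as soon as $K\log n\ge A_2$. So the first assertion contains Theorem 4.3 of \cite{BDS}. It also gives the $o(n^{-1/2})$ bound for the direct estimator that is left open there. The second assertion contains their Theorem 4.4.
\end{remark}

\section{Application to sample-splitting}\label{sec:pool}

Fix $t\in(0,1)$ and $a=\mu(t)$. Let $\bar\theta_m$ and $\bar\mu_m(t)$ be the averages of $\hat\mu_n^{-1}(a)$ and of $\hat\mu_n(t)$ over $m$ independent samples of size $n$.

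\begin{corollary}\label{cor:clt}
Assume (A1)--(A3). If $m=m_n\to\infty$ and $m_n=O(n^\gamma)$ for some $\gamma<2s/3$, then
\[
\frac{\sqrt m\,(\bar\theta_m-t)}{r_n(t)}\qquad\text{and}\qquad
\frac{\sqrt m\,(\bar\mu_m(t)-\mu(t))}{|\mu'(t)|\,r_n(t)}
\]
both converge in law to $N(0,\Var\Z)$. If $m$ is fixed, then with $\tilde\kappa=n^{1/3}r_n(t)$,
\[
N^{2/3}\,\E(\bar\theta_m-t)^2\to m^{-1/3}\Var(\tilde\kappa\Z).
\]
\end{corollary}

For $s>1/2$, the choice $m\asymp n^{1/3}$ gives both estimators the rate $N^{3/8}$ found in \cite{BDS} for the inverse. For $s=1$, the exponent can be brought arbitrarily close to $2/5$.

The current status model is included. There $-Y$ indicates whether a failure time with distribution function $F_0$, independent of $X$, is at most $X$. Thus $\mu=-F_0$ and $v^2=F_0(1-F_0)$. Assumptions (A1)--(A3) hold with $s=1$ when $F_0'$ and $f$ are Lipschitz and bounded away from zero on $[0,1]$.

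\section{Super-efficiency of the pooled estimator}\label{sec:super}

Let $X$ be uniform on $[0,1]$ and independent of $\eps\sim N(0,v^2)$, with $v>0$. Fix a decreasing, continuously differentiable $\mu_0$ with $A_1<|\mu_0'|<A_2$ on $[0,1]$. Fix also an open interval $\mathcal I\subset(0,1)$ and a point $\theta_0\in\mathcal I$, and put $a=\mu_0(\theta_0)$. Let $\mathcal M_0$ consist of the decreasing, continuously differentiable $\mu$ that satisfy $A_1<|\mu'|<A_2$ and agree with $\mu_0$ outside $\mathcal I$. Define the maximal risk
\[
\mathcal R(m,n)=\sup_{\mu\in\mathcal M_0}\E_\mu\big[N^{2/3}(\bar\theta_m-\mu^{-1}(a))^2\big],\qquad N=mn.
\]
The maximal risk of the global estimator $\hat\mu_N^{-1}(a)$ is $\mathcal R(1,N)$.

\begin{theorem}\label{th:super}
There are constants $0<c_0\le C_0<\infty$ such that, for all $m,n\ge1$,
\[
c_0\,m^{2/3}\le\mathcal R(m,n)\le C_0\,m^{2/3}.
\]
In particular, $\sup_N\mathcal R(1,N)<\infty$, whereas $\mathcal R(m_n,n)\to\infty$ whenever $m_n\to\infty$.
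\end{theorem}

This contains Theorem 6.1 of \cite{BDS}. As in the proof given there and the restatement in \cite{BD}, the target under $\mu$ is $\mu^{-1}(a)$, and $\theta_0$ lies in the interval on which $\mu$ may vary.

\section{Conclusion}\label{sec:concl}

Both effects of pooling can be established with textbook tools. The lower bound in Theorem \ref{th:super} uses only that the subsample estimator has risk $O(n^{-2/3})$ at $\mu_0$, so it holds for the average of any estimator with that property. The bias argument is more special, since it needs a criterion that is a partial sum process in one dimension. We have not tried to replace the factor $n^\zeta$ by a power of $\log n$.

\section{Proofs of the main results}\label{sec:proofs}

Besides the inequalities of Doob and Burkholder--Davis--Gundy, we use three classical facts. In them, $B$ is a standard Brownian motion.
\begin{description}
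\item[(F1)] \emph{Rosenthal's inequality} \cite{Ros}. For i.i.d.\ centered $\xi_i$ and $q\ge2$,
\[
\Big\|\sum_{i\le n}\xi_i\Big\|_q\le C_q\big(n^{1/2}\|\xi_1\|_2+n^{1/q}\|\xi_1\|_q\big).
\]
\item[(F2)] For $b>0$ and $y\ge0$, $\P(\sup_{u\ge0}\{B(u)-bu\}\ge y)=e^{-2by}$.
\item[(F3)] \emph{Skorokhod's embedding} \cite[Chapter 14]{Kal}. For every centered law $\nu$ with finite variance there is a random interval, independent of $B$ and with law depending measurably on $\nu$, whose exit time $T$ satisfies $B(T)\sim\nu$ and $\E T=\int x^2\,d\nu$.
\end{description}
In (F3), let $M=\max_{u\le T}|B(u)|$. Since $\E T<\infty$, the stopped martingale is closed by $B(T)$. The Burkholder--Davis--Gundy and Doob inequalities therefore give
\begin{equation}\label{eq:TM}
\E T^q+\E M^{2q}\le C_q\int|x|^{2q}\,d\nu,\qquad q\ge1.
\end{equation}

\subsection{Proof of Theorem \ref{th:mom}}

\begin{lemma}\label{lem:max}
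Let $(X_i,\xi_i)$ be i.i.d.\ and $\Sigma(u)=\sum_{i\le n}\xi_i\one\{X_i\le u\}$. For $q\ge2$,
\[
\big\|\sup_u|\Sigma(u)-\E\Sigma(u)|\big\|_q\le C_q\big(n^{1/2}\|\xi_1\|_2+n^{1/q}\|\xi_1\|_q\big).
\]
\end{lemma}

\begin{proof}
By symmetrization with independent signs $\sigma_i$, the left side is at most $2\|\sup_u|\sum_i\sigma_i\xi_i\one\{X_i\le u\}|\|_q$. Given the data, this last process is a martingale in $u$. Doob's inequality gives the bound $4\|\sum_i\sigma_i\xi_i\|_q$, and (F1) finishes the proof.
\end{proof}

Near the boundary, Theorem \ref{th:wass} needs moment bounds that reflect the size of the local variance. Call $w$ \emph{admissible at} $t\in[0,1]$, with constant $L$, if
\[
L^{-1}n^{-1/6}\le w\le L\qquad\text{and}\qquad v^2(x)\le L(w+|x-t|)\ \text{ for almost all }x.
\]
Such a $w$ is also admissible at every $t'$ with $|t'-t|\le Cw$, with a larger constant. Under (A2), $w=1$ is admissible everywhere, so Theorem \ref{th:mom} is the case $w=1$ of the next lemma. Under (A3), $w=v^2(t)$ is admissible at $t\in J_n$.

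\begin{lemma}\label{lem:mom}
Assume (A1) and (A2). Let $w$ be admissible at $t$, and put $h=(w/n)^{1/3}$. For every $p\ge1$, with $C$ depending also on $L$,
\begin{enumerate}
\item $\|\hat\mu_n^{-1}(a)-t\|_p\le Ch$ for every $a$ such that $\mu^{-1}(a)=t$;
\item $\|\hat\mu_n(t)-\mu(t)\|_p\le Ch$ if $h\le t\le1-h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first bound the criterion by a parabola, as in \cite[Lemma 4.1]{KP}. Let $G(u)=S_{\mu(t)}(u)-S_{\mu(t)}(t)$. With $c_1=A_1A_3/4$,
\[
\E G(u)=n\int_t^u(\mu-\mu(t))f\le-2c_1n(u-t)^2.
\]
Admissibility gives $\sqrt h\le Cw$ and $nhw^2\ge cn^{5/18}$. Let $x=2^kh$, where $k=0$ or $2^{k-1}h<1$, so that $x\le C$. Apply Lemma \ref{lem:max} to $\xi_i=(Y_i-\mu(t))\one\{|X_i-t|\le x\}$. For $q\ge4$,
\[
\Big\|\sup_{|u-t|\le x}|G(u)-\E G(u)|\Big\|_q\le C\sqrt{nx(w+x)}+C(nx)^{1/4}\le C\,2^{3k/4}nh^2.
\]
The last step uses $x\le C\sqrt x\le C2^{k/2}w$, $(nx)^{1/4}\le C\sqrt{nxw}$ and $\sqrt{nhw}=nh^2$. Summing over dyadic shells, we see that
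\[
\Gamma=\sup_{u\in[0,1]}\frac{|G(u)-\E G(u)|}{nh\max(|u-t|,h)}
\quad\text{satisfies}\quad\|\Gamma\|_q\le C\sum_{k\ge0}2^{-k/4}\le C.
\]
Put $R_t=\Gamma+\Gamma^2/(4c_1)$, so that $\|R_t\|_q\le C$ for every $q$. Since $\Gamma h|u-t|\le c_1(u-t)^2+\Gamma^2h^2/(4c_1)$, we have $G(u)\le n\{h^2R_t-c_1(u-t)^2\}$ for all $u$.

Let $F_n$ be the empirical distribution function of the design. For $u=\hat\mu_n^{-1}(a)$, \eqref{eq:argmax} gives $0\le S_a(u)-S_a(t)=G(u)-n(a-\mu(t))(F_n(u)-F_n(t))$. Hence, simultaneously for all $a\in\R$,
\begin{equation}\label{eq:path}
(a-\mu(t))(F_n(u)-F_n(t))+c_1(u-t)^2\le h^2R_t,\qquad u=\hat\mu_n^{-1}(a).
\end{equation}

If $\mu^{-1}(a)=t$, then either $a=\mu(t)$, or $t=0$ and $a>\mu(0)$, or $t=1$ and $a<\mu(1)$. In each case the first term in \eqref{eq:path} is nonnegative, and the first assertion follows.

For the second assertion, note that $h\le Cw$, so \eqref{eq:path} is available at $t\pm h$. By the Chernoff bound, each of $(t-h,t]$ and $(t,t+h]$ has $F_n$-mass at least $A_3h/2$, except on an event of probability at most $2e^{-cnh}$. Suppose that both do. For $a=\hat\mu_n(t)$ we have $u\ge t$ by \eqref{eq:switch}, and we use \eqref{eq:path} at $t-h$. For $a>\hat\mu_n(t)$ we have $u<t$, and we use \eqref{eq:path} at $t+h$ and let $a\downarrow\hat\mu_n(t)$. This gives
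\[
\mu(t+h)-2hR_{t+h}/A_3\le\hat\mu_n(t)\le\mu(t-h)+2hR_{t-h}/A_3,
\]
which is the required bound because $|\mu(t\pm h)-\mu(t)|\le A_2h$. On the exceptional event we use $|\hat\mu_n(t)-\mu(t)|\le A_2+\max_i|\eps_i|$, whose $L_{2p}$-norm is at most $Cn$. By Cauchy--Schwarz, this event contributes at most $Cne^{-cnh}\le Ch$.
\end{proof}

\subsection{Near-maximizers of Brownian motion with drift}

For $\ell>0$, let $\psi(u)=u^2$ for $|u|\le\ell$ and $\psi(u)=2\ell|u|-\ell^2$ otherwise. This function is $2\ell$-Lipschitz and at most $u^2$. Put $Q=W-\psi$, and call $u$ an \emph{$\eta$-maximizer} if $Q(u)\ge\max Q-\eta$.

\begin{lemma}\label{lem:BM}
\begin{enumerate}
\item With probability at least $1-2e^{-\ell^3/16}$, we have $|\Z|<\ell/2$ and $Q(\Z)=\max Q$.
\item For every $x\in\R$ and $\eta>0$, the probability that $(-\infty,x]$ and $[x,\infty)$ both contain an $\eta$-maximizer is at most $8\ell\eta$.
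\end{enumerate}
\end{lemma}

\begin{proof}
For $|u|\ge\ell/2$ we have $\psi(u)\ge\ell|u|/4+\ell^2/8$. By (F2), $Q(u)<0=Q(0)$ for all such $u$, except with probability $2e^{-\ell^3/16}$. Since $W(u)-u^2\le Q(u)$, with equality on $[-\ell,\ell]$, the first assertion follows.

The variables $D_\pm=\max_{u\ge0}\{Q(x\pm u)-Q(x)\}$ are independent, and the event in the second assertion implies $|D_+-D_-|\le\eta$. It therefore suffices to show that $\P(y\le D_+\le y+2\eta)\le8\ell\eta$ for every $y\ge0$. On this event the process $Q(x+\cdot)-Q(x)$ hits $y$, and afterwards it never rises by more than $2\eta$. By the strong Markov property, its increments after the hitting time dominate $B(u)-2\ell u$ for a new Brownian motion $B$. By (F2), the probability is at most $1-e^{-8\ell\eta}\le8\ell\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{th:wass}}

Fix $t\in J_n$, and write $w=v^2(t)$, $\beta=|\mu'(t)|$, $r=r_n(t)$ and $\delta=\delta_n(t)$. The scale $r$ is chosen so that
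\begin{equation}\label{eq:H}
H:=\tfrac12nf(t)\beta r^2\qquad\text{satisfies}\qquad H^2=nf(t)wr.
\end{equation}
We have $r\asymp n^{-1/3}w^{1/3}$, $H\asymp n^{1/3}w^{2/3}$ and $cn^{-1/6}\le w\le C$. Consequently $r\sqrt{nr}\le C$, and
\begin{equation}\label{eq:sizes}
r^s+\frac rw+\frac1H+\frac{\sqrt{nr}}{H^2}\le C\delta,\qquad n^{-1/3}\le\delta\le C(n^{-s/3}+n^{-5/36}).
\end{equation}
We may assume that $\zeta<s/5$ and that $n$ is large. Put $\ell=n^{\zeta/5}$, so that $\ell^3\delta\to0$ and $r\ell=o(n^{-1/6})$, uniformly in $t$.

To treat both estimators at once, fix $\lambda\in[-\ell,\ell]$ and define $a$, $z$ and $U=U_\lambda$ by
\[
a=\mu(t)+\lambda\beta r,\qquad z(u)=t+r(u-\lambda),\qquad z(U)=\hat\mu_n^{-1}(a).
\]
All estimates below are uniform in $\lambda$. For $|u|\le\ell$ we have $|z(u)-t|\le2r\ell$, so $z(u)\in[0,1]$ and
\begin{equation}\label{eq:taylor}
a-\mu(z(u))=\beta ru+O\big((r\ell)^{1+s}\big).
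\end{equation}
Taking $u=0$ gives $|\mu^{-1}(a)-z(0)|\le C(r\ell)^{1+s}\le r$. In particular $|\mu^{-1}(a)-t|\le Cw$, so $w$ is admissible at $\mu^{-1}(a)$. Lemma \ref{lem:mom} now gives $\|U\|_p\le C$ for every $p$, and hence $\P(|U|>\ell)\le C/n$.

\paragraph{Step 1: the embedding.}
Draw the design and an independent two-sided Brownian motion $W$, and let $\Z$ be the maximizer of $W(u)-u^2$. The process
\[
B(y)=H\{W(-\ell+y/H^2)-W(-\ell)\},\qquad y\ge0,
\]
is a standard Brownian motion. Given the design, use (F3) to embed the errors in $B$ one after another. Take first those with $X_i>z(-\ell)$, in increasing order of $X_i$, and then the others. The stage belonging to $X_i$ has a duration $T_i$, a maximal absolute displacement $M_i$, and an increment $\eps_i$ with the law of $\eps$ given $X=X_i$.

By the strong Markov property, the triples $(\eps_i,T_i,M_i)$ are independent given the design, and the law of the $i$th depends only on $X_i$. So the vectors $(X_i,\eps_i,T_i,M_i)$ are i.i.d., and we may take $Y_i=\mu(X_i)+\eps_i$. Moreover $\E(T_i|X_i)=v^2(X_i)$. By \eqref{eq:TM} and (A2), all conditional moments of $T_i$ and $M_i$ are bounded.

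For $|u|\le\ell$, let $I_u=(z(-\ell),z(u)]$, and define the clock and the drift by
\[
\tau(u)=-\ell+\frac1{H^2}\sum_{X_i\in I_u}T_i,\qquad
D(u)=\ell^2+\frac1H\sum_{X_i\in I_u}(a-\mu(X_i)).
\]
By construction $\sum_{X_i\in I_u}\eps_i=H\{W(\tau(u))-W(-\ell)\}$. This gives the exact identity
\begin{equation}\label{eq:exact}
H^{-1}S_a(z(u))=W(\tau(u))-D(u)+\text{a term not depending on }u.
\end{equation}

\paragraph{Step 2: the clock and the drift.}
By \eqref{eq:H}, \eqref{eq:taylor} and the Lipschitz continuity of $f$ and $v^2$,
\begin{align*}
\E\tau(u)&=-\ell+\frac{nr}{H^2}\int_{-\ell}^u(v^2f)(z(y))\,dy=u+O(\ell^2r/w),\\
\E D(u)&=\ell^2+\frac{nr}H\int_{-\ell}^u\{a-\mu(z(y))\}f(z(y))\,dy=u^2+O(\ell^3r^s).
\end{align*}
Apply Lemma \ref{lem:max} to $T_i\one\{X_i\in I_\ell\}$ and to $(a-\mu(X_i))\one\{X_i\in I_\ell\}$. Since $n\P(X\in I_\ell)\asymp nr\ell\ge1$ and $|a-\mu|\le Cr\ell$ on $I_\ell$, we get for every $q\ge2$
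\[
\big\|\sup|\tau-\E\tau|\big\|_q\le\frac{C\sqrt{nr\ell}}{H^2}\le C\ell\delta,\qquad
\big\|\sup|D-\E D|\big\|_q\le\frac{Cr\ell\sqrt{nr\ell}}H\le C\ell^2\delta.
\]
Now use \eqref{eq:sizes} and Markov's inequality with $q$ so large that $\ell^q\ge n^2$. There is an event $\mathcal E$, with $\P(\mathcal E^c)\le C/n$, on which the conclusion of Lemma \ref{lem:BM}(1) holds, $|U|\le\ell$, and
\begin{equation}\label{eq:good}
\sup_{|u|\le\ell}|\tau(u)-u|\le C\ell^2\delta,\qquad
\sup_{|u|\le\ell}|D(u)-u^2|\le C\ell^3\delta,\qquad
\max_i\max(T_i,M_i)\le\ell.
\end{equation}

\paragraph{Step 3: $\tau(U)$ is a near-maximizer.}
We work on $\mathcal E$. Since $\psi$ is $2\ell$-Lipschitz, \eqref{eq:good} gives $|D(u)-\psi(\tau(u))|\le C\ell^3\delta$ for $|u|\le\ell$. By \eqref{eq:argmax} and \eqref{eq:exact}, it follows that
\[
Q(\tau(U))\ge\max_{|u|\le\ell}Q(\tau(u))-C\ell^3\delta.
\]
Next, $\tau(-\ell)=-\ell<\Z<\ell/2<\tau(\ell)$. So $\Z$ lies in the time interval of $W$ used by one of the stages, say the $i$th, and this interval begins at $\tau(u^*)$ for some $|u^*|\le\ell$. Therefore
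\[
Q(\tau(u^*))\ge Q(\Z)-M_i/H-2\ell T_i/H^2\ge\max Q-C\ell^2\delta.
\]
We conclude that, with $\eta=C\ell^3\delta$ for a suitable $C$, on $\mathcal E$ the point $\tau(U)$ is an $\eta$-maximizer and $|\tau(U)-U|\le\eta$.

\paragraph{Step 4: comparison of the distribution functions.}
Suppose that $\mathcal E$ holds, that $|\Z-x|>\eta$, and that exactly one of $U\ge x$ and $\Z\ge x$ is true. Then either $\Z<x-\eta\le\tau(U)$ or $\tau(U)\le x+\eta<\Z$. Both $\Z$ and $\tau(U)$ are $\eta$-maximizers, so Lemma \ref{lem:BM}(2) at $x\pm\eta$ gives
\begin{equation}\label{eq:BE}
|\P(U_\lambda\ge x)-\P(\Z\ge x)|\le\P(|\Z-x|\le\eta)+16\ell\eta+C/n.
\end{equation}
For the inverse estimator, $V_n=U_0$. For the direct estimator, \eqref{eq:switch} gives $\P(V_n\ge x)=\P(U_x\ge x)$ for $|x|\le\ell$. In both cases, integrating \eqref{eq:BE} over $|x|\le\ell$ gives at most $2\eta+32\ell^2\eta+C\ell/n\le C\ell^5\delta$.

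The range $|x|>\ell$ contributes at most $C/n$, since all moments of $V_n$ are bounded by Lemma \ref{lem:mom}, and those of $\Z$ are finite by Lemma \ref{lem:BM}(1). As $\ell^5=n^\zeta$, the proof is complete. \qed

\subsection{Proofs of Theorem \ref{th:bias} and Corollary \ref{cor:clt}}

Since $\E\Z=0$, the integral in Theorem \ref{th:wass} bounds $|\E V_n|$. Multiplying by $r_n(t)$ gives, uniformly in $t\in J_n$,
\[
b_n(t)=O\big(n^\zeta\{n^{-(1+s)/3}+n^{-2/3}v(t)^{-5/3}\}\big).
\]
On $J_n$ we have $v^2(t)\ge A_5n^{-1/6}$, so the second term in braces is $O(n^{-19/36})$. On a compact subset of $(0,1)$ it is $O(n^{-2/3})$. This proves Theorem \ref{th:bias}.

For fixed $t$, Theorem \ref{th:wass} shows that $V_n$ converges in law to $\Z$ and that $\E V_n=O(n^{-s/3+\zeta})$. By Theorem \ref{th:mom}, $V_n$ has bounded third absolute moments, so $\Var V_n\to\Var\Z$. Under the growth condition, $\sqrt{m_n}\,\E V_n\to0$, and Lyapunov's theorem gives the normal limits. For fixed $m$, the normalized risk equals $m^{2/3}\tilde\kappa^2\{m^{-1}\Var V_n+(\E V_n)^2\}$, which has the stated limit. \qed

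\subsection{Proof of Theorem \ref{th:super}}

Write $\hat\theta=\hat\mu_n^{-1}(a)$. By Jensen's inequality, for every $\mu\in\mathcal M_0$,
\begin{equation}\label{eq:jensen}
\big(\E_\mu\hat\theta-\mu^{-1}(a)\big)^2\le\E_\mu\big(\bar\theta_m-\mu^{-1}(a)\big)^2\le\E_\mu\big(\hat\theta-\mu^{-1}(a)\big)^2.
\end{equation}
The right side is at most $C_0n^{-2/3}$ by Theorem \ref{th:mom}, which proves the upper bound.

For the lower bound, fix a continuously differentiable $\varphi:\R\to[0,1]$ that vanishes outside $(-1,1)$ and has $\varphi(0)>0$. Scale it down so that $A_1+\sup|\varphi'|<|\mu_0'|<A_2-\sup|\varphi'|$ on $[0,1]$. For a small $\rho>0$ not depending on $n$, let
\[
h=\rho n^{-1/3},\qquad\mu_1(x)=\mu_0(x)+h\,\varphi\big((x-\theta_0)/h\big).
\]
Then $\mu_1\in\mathcal M_0$ for all $n$. Since $\mu_1(\theta_0)=a+h\varphi(0)$ and $\mu_1(\theta_0+h)<a$, the point $\theta_1=\mu_1^{-1}(a)$ satisfies $\theta_1-\theta_0\ge h\varphi(0)/A_2$.

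Let $\E_j$ denote expectation under $\mu_j$, and let $\Lambda$ be the likelihood ratio of $\mu_1$ to $\mu_0$ for $n$ observations. Using $e^y\le1+2y$ on $[0,1]$, we have for small $\rho$
\[
\E_0\Lambda^2=\left(\int_0^1e^{(\mu_1-\mu_0)^2/v^2}\,dx\right)^n\le\left(1+\frac{4h^3}{v^2}\right)^n\le1+\frac{8\rho^3}{v^2}.
\]
By Cauchy--Schwarz,
\[
|\E_1\hat\theta-\E_0\hat\theta|=\big|\E_0[(\Lambda-1)(\hat\theta-\theta_0)]\big|\le\frac{\sqrt{8C_0}}{v}\,\rho^{3/2}n^{-1/3}.
\]
Thus the target moves by order $\rho n^{-1/3}$, while the mean of the estimator moves by at most order $\rho^{3/2}n^{-1/3}$. For $\rho$ small enough,
\[
|\E_0\hat\theta-\theta_0|+|\E_1\hat\theta-\theta_1|\ge(\theta_1-\theta_0)-|\E_1\hat\theta-\E_0\hat\theta|\ge\frac{\rho\,\varphi(0)}{2A_2}\,n^{-1/3}.
\]
One of the two biases is at least half of the right side. The first inequality in \eqref{eq:jensen} then gives $\mathcal R(m,n)\ge c_0m^{2/3}$ with $c_0=\{\rho\varphi(0)/(4A_2)\}^2$. \qed

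\end{document}
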